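# Welfare-undominated Groves mechanisms by a parity argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apt, Conitzer, Guo and Markakis proved two main results on welfare-undominated Groves mechanisms. For a public project with equal cost shares, the VCG mechanism is welfare undominated. In multi-unit auctions with unit demand, the undominated anonymous linear mechanisms are exactly the OEL mechanisms, and these are welfare undominated. We prove both results at full strength from one parity observation. The proofs are self-contained and treat arbitrary competing Groves mechanisms directly, without reducing to anonymous ones.

## 1. The theorems, earlier proofs, and what is new

### Definitions

There are $n\ge2$ agents with quasilinear utilities. The VCG (Clarke) mechanism takes an efficient decision and charges each agent the loss that this decision causes the others, relative to their best decision. Let $V(\theta)$ be the total VCG payment at the type profile $\theta$.

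A *Groves mechanism* is VCG together with a rebate $r_i(\theta_{-i})$ to each agent $i$. The $r_i$ are arbitrary real functions of the other agents' types. The mechanism's *surplus* is

$$R(\theta)=V(\theta)-\sum_{i=1}^n r_i(\theta_{-i}),$$

and the mechanism is *feasible* if $R\ge0$ everywhere. Neither the surplus nor the agents' utilities depend on how ties between efficient decisions are broken.

A mechanism $r'$ with surplus $R'$

- *dominates* $r$ if $r_i'\ge r_i$ for all $i$ and $r'\ne r$;
- *welfare dominates* $r$ if $R'\le R$ and $R'\ne R$.

A feasible mechanism is *(welfare) undominated* if no feasible Groves mechanism (welfare) dominates it. Dominance implies welfare dominance, so a welfare-undominated mechanism is undominated.

### Public projects

A project costs $C>0$, and types lie in $[0,C]$. Agent $i$ has value $\theta_i-C/n$ if the project is built and $0$ otherwise. It is built when $\sum_i\theta_i\ge C$.

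**Theorem A** ([1, Theorem 3]). *The VCG mechanism is welfare undominated.*

### Auctions

There are $m$ identical units, $1\le m<n$, and each agent wants one. Bids lie in $[L,U]$, where $0\le L<U$. Write $[x]_j$ for the $j$th largest entry of $x$. Then $V(\theta)=m[\theta]_{m+1}$.

A mechanism is *anonymous linear* if every agent has the same rebate function, of the form

$$r(x)=c_0+\sum_{j=1}^{n-1}c_j[x]_j .$$

Put

$$w_j=(-1)^{m-j}\frac{(j-1)!\,(n-j-1)!}{(m-1)!\,(n-m-1)!}\qquad(1\le j\le n-1).$$

For $0\le k\le n$, define an anonymous linear mechanism $M_k$ as follows. For $1\le j\le n-1$ with $j\ne k$, set

$$c_j=\begin{cases}w_j&\text{if }k<j\le m,\\-w_j&\text{if }m<j<k,\\0&\text{otherwise.}\end{cases}\tag{1}$$

Writing $\sigma=c_1+\dots+c_{n-1}$, fix the remaining coefficients by

$$\begin{cases}c_0=U(m/n-\sigma)&\text{if }k=0,\\ c_0=0,\ \ \sigma=m/n&\text{if }0<k<n,\\ c_0=L(m/n-\sigma)&\text{if }k=n.\end{cases}\tag{2}$$

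The *optimal-in-expectation linear (OEL) mechanisms* of Guo and Conitzer [3] are the $M_k$ with $k-m$ odd. These are the formulas of [1, §4.1], with the binomial coefficients written as factorials. The mechanism $M_{m+1}$ is the Bailey–Cavallo mechanism [5, 6].

**Theorem B** ([1, Theorems 1 and 2, Corollary 1]). *Every OEL mechanism is feasible and welfare undominated. Conversely, every feasible anonymous linear mechanism that is undominated is an OEL mechanism.*

In both theorems the competitors are all feasible Groves mechanisms. They need not be anonymous, linear or even measurable.

### Earlier work

Both theorems are due to Apt, Conitzer, Guo and Markakis [1]. Guo and Conitzer [4] had shown that OEL mechanisms are undominated. Moulin [7] had shown that VCG is welfare undominated in a different model, with costless public alternatives.

The simplest earlier proofs I know are those of the journal version [2]. They establish welfare undominance in two stages.

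1. A symmetrization lemma, following Moulin, averages a competitor over all $n!$ permutations of the agents. It shows that feasibility and strict improvement survive the averaging.
2. A separate argument in each domain rules out anonymous competitors. As I recall them, these arguments determine the competitor's rebate function pointwise, by induction on the multiplicity of a distinguished bid, in several cases.

### What is new

The contribution is the proofs. We never determine or symmetrize a competitor's rebates. We look only at the *set of profiles where the competitor does strictly better*, and show that this set has a parity property (Lemma 1). In each domain, one explicit choice of $2^n$ profiles contradicts that property. This replaces both stages above.

The identity behind Lemma 1 is classical. It is usually called Walker's cubical array lemma [8], and it is used to show that exact budget balance is impossible. As far as I know, the new steps are its application to the nonnegative difference of two surpluses and the two choices of cube.

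The converse in Theorem B uses the known idea of refunding the guaranteed surplus [2, 4, 5, 6]. We prove everything we use, including the feasibility and budget properties of the OEL mechanisms, which [1] states without proof.

## 2. The parity lemma

For profiles $\theta,\eta$ and a set $S$ of agents, let $\theta^S$ be obtained from $\theta$ by replacing $\theta_i$ with $\eta_i$ for each $i\in S$. Every function of the form $F(\theta)=\sum_i f_i(\theta_{-i})$ satisfies

$$\sum_{S\subseteq\{1,\dots,n\}}(-1)^{|S|}F(\theta^S)=0. \tag{3}$$

Indeed, for $i\notin S$, the $f_i$-terms of $S$ and $S\cup\{i\}$ cancel.

**Lemma 1.** *Suppose that a Groves mechanism with surplus $R$ is welfare dominated by a feasible Groves mechanism. Then there is a nonempty set $P$ of profiles such that*

- *$R>0$ on $P$, and*
- *for every $\theta\in P$ and every profile $\eta$, some $S$ of odd size has $\theta^S\in P$.*

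*Proof.* Let $R'$ be the competitor's surplus. Put $F=R-R'$ and $P=\{\theta:F(\theta)>0\}$. Since $0\le F\le R$ and $F\not\equiv0$, the set $P$ is nonempty and $R>0$ on it.

We have $F(\theta)=\sum_i(r_i'-r_i)(\theta_{-i})$, so (3) applies. For $\theta\in P$, the term with $S=\varnothing$ is positive, so some other term is negative. Since $F\ge0$, that term has $|S|$ odd and $\theta^S\in P$. ∎

## 3. Proof of Theorem A

Let $s=\sum_i\theta_i$ and $\tau=(n-1)C/n$. The agents other than $i$ have total value $s-\theta_i-\tau$ for the project. If $s\le\tau$, all these values are nonpositive and the project is not built. If $s\ge\tau+C$, they are all nonnegative and it is built. In either case nobody pays. Hence

$$V(\theta)>0\quad\Longrightarrow\quad \tau<\sum_i\theta_i<\tau+C. \tag{4}$$

Suppose VCG is welfare dominated by a feasible Groves mechanism, and take $P$ from Lemma 1. Choose $\theta\in P$ with as many coordinates in $\{0,C\}$ as possible. Put $\eta_i=C$ if $\theta_i=0$, and $\eta_i=0$ otherwise. Take $S$ of odd size with $\theta^S\in P$.

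Every $i\in S$ has $\theta_i\in\{0,C\}$, since otherwise $\theta^S$ would have more such coordinates than $\theta$. So each replacement changes the sum by $\pm C$, and the sums of $\theta$ and $\theta^S$ differ by an odd multiple of $C$. But by (4), both sums lie in an open interval of length $C$. This is a contradiction. ∎

## 4. Proof of Theorem B

Write $y_j=[\theta]_j$ for $1\le j\le n$, and set $y_0=U$ and $y_{n+1}=L$. The *gaps* of $\theta$ are

$$g_j=y_j-y_{j+1}\qquad(0\le j\le n).$$

They are nonnegative and sum to $U-L$.

### 4.1 A surplus proportional to one gap cannot be improved

**Lemma 2.** *Fix $k\in\{0,\dots,n\}$. A feasible Groves mechanism whose surplus vanishes wherever $g_k=0$ is welfare undominated.*

*Proof.* Suppose not. Take $P$ from Lemma 1, so that $g_k>0$ on $P$. Pick $\theta\in P$, and put $a=y_k(\theta)$ and $b=y_{k+1}(\theta)$, so that $a>b$. Call a bid *high* if it is at least $a$, and *low* if it is at most $b$. Exactly $k$ bids of $\theta$ are high, and the rest are low.

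Put $\eta_i=b$ if $\theta_i$ is high, and $\eta_i=a$ if $\theta_i$ is low. Take $S$ of odd size with $\theta^S\in P$. The replacements create no bid above $a$ or below $b$, so

$$y_k(\theta^S)\le a\qquad\text{and}\qquad y_{k+1}(\theta^S)\ge b.$$

Each replacement changes the number of high bids by $\pm1$, so $\theta^S$ does not have exactly $k$ high bids. If it has more, then $y_{k+1}(\theta^S)\ge a$. If it has fewer, then $y_k(\theta^S)\le b$. Either way $g_k(\theta^S)=0$, contradicting $\theta^S\in P$. ∎

For example, take $k=2$ and $\theta=(9,5,2)$, so that $\eta=(2,2,5)$. The profiles with $|S|$ odd are $(2,5,2)$, $(9,2,2)$, $(9,5,5)$ and $(2,2,5)$. In each, the second and third highest bids tie.

### 4.2 An undominated linear mechanism has such a surplus

**Lemma 3.** *If a feasible anonymous linear mechanism is undominated, then its surplus is $\lambda g_k$ for some $k$ and some $\lambda\ge0$.*

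*Proof.* The surplus $R$ is an affine function of $y_1,\dots,y_n$; formula (6) below gives it explicitly. Since $y_j=L+g_j+\dots+g_n$ and the gaps have a constant nonzero sum, we can write $R=\sum_{j=0}^n\mu_jg_j$. At a profile with $j$ bids equal to $U$ and the rest equal to $L$, only $g_j$ is nonzero. So feasibility gives $\mu_j\ge0$.

For $x\in[L,U]^{n-1}$, let $e(x)=\min_{z\in[L,U]}R(z,x)\ge0$. Adding $e(\theta_{-i})/n$ to each agent's rebate preserves feasibility, because $e(\theta_{-i})\le R(\theta)$ for every $i$. The mechanism is undominated, so $e\equiv0$.

Take $x$ with distinct entries in $(L,U)$, and take $z$ with $R(z,x)=0$. At most one gap of $(z,x)$ is zero. Hence at most one $\mu_j$ is nonzero. ∎

### 4.3 Matching the explicit coefficients

**Lemma 4.** *An anonymous linear mechanism has surplus $\lambda g_k$ for some real $\lambda$ if and only if it is $M_k$. In that case*

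$$\lambda=(-1)^{k-m-1}\,m\binom{n-1}{m}\Big/\binom nk. \tag{5}$$

*Proof.* Rank the agents by their bids. The bid $y_j$ is the $j$th highest of the other bids for the $n-j$ agents ranked below it. It is the $(j-1)$th highest for the $j-1$ agents ranked above it. Setting $c_n=0$, we get

$$R=-nc_0+\sum_{j=1}^nA_jy_j,\qquad A_j=m\,\mathbf 1_{j=m+1}-(n-j)c_j-(j-1)c_{j-1}. \tag{6}$$

So $R$ is a multiple of $g_k$ if and only if both of the following hold:

- (i) $A_j=0$ for all $j\in\{1,\dots,n\}\setminus\{k,k+1\}$;
- (ii) $R$ vanishes at every constant profile $(z,\dots,z)$ that has $g_k=0$.

*Condition (i) is equivalent to (1).* The equations with $j<k$, read upward, determine $c_1,\dots,c_{k-1}$. Those with $j>k+1$, read downward, determine $c_{n-1},\dots,c_{k+1}$. Each run gives zeros until it meets the equation $j=m+1$, if it does. That equation gives $c_{m+1}=m/(n-m-1)=-w_{m+1}$ in the upward run, and $c_m=1=w_m$ in the downward run. The run then continues along $-w$ or $w$ respectively, because $(n-j)w_j+(j-1)w_{j-1}=0$ for $2\le j\le n-1$.

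*Condition (ii) is equivalent to (2).* We have $R(z,\dots,z)=mz-n(c_0+\sigma z)$. Condition (ii) requires this to vanish at $z=U$ if $k=0$, at $z=L$ if $k=n$, and at every $z\in[L,U]$ otherwise.

To find $\lambda$, apply (3) to $F=V-R$ with $\theta=(L,\dots,L)$ and $\eta=(U,\dots,U)$. On this cube,

$$R(\theta^S)=\lambda(U-L)\mathbf 1_{|S|=k},\qquad V(\theta^S)=mL+m(U-L)\mathbf 1_{|S|>m}.$$

The constant $mL$ cancels in the alternating sum, leaving

$$(-1)^k\binom nk\lambda=m\sum_{j>m}(-1)^j\binom nj=(-1)^{m+1}m\binom{n-1}{m}.$$

The last sum telescopes by Pascal's rule. This proves (5). ∎

### 4.4 Conclusion

If $k-m$ is odd, Lemma 4 shows that $M_k$ has surplus $\lambda g_k$ with $\lambda>0$. So $M_k$ is feasible, and it is welfare undominated by Lemma 2.

Conversely, by Lemma 3, a feasible undominated anonymous linear mechanism has surplus $\lambda g_k$ with $\lambda\ge0$. By Lemma 4 it is $M_k$, and (5) forces $k-m$ to be odd. So it is an OEL mechanism. ∎
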